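\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Res}{\mathop{\rm Res}}
\begin{document}

\begin{center}
{\Large\bf Polynomial differential systems as scaling limits of the two-matrix model, and application to the $(p,q)$ string equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every $d\times d$ linear differential system with polynomial coefficients, in standard form at infinity and with arbitrary Stokes data, is a double scaling limit of a convergent two-matrix integral. The potentials are polynomials of fixed degree, and the complex contour does not depend on the size of the matrices. The biorthogonal polynomials converge to any prescribed solution of the system. The kernel and correlators converge to those of the system, and the partition function converges to its isomonodromic Tau function. In particular, \emph{all} solutions of all $(p,q)$ string equations are limits of matrix integrals. All solutions of Painlev\'e I and II already arise from the one-matrix model.
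\end{abstract}

\section{Introduction}

Consider the system
\begin{equation}\label{sys}
\partial_x\Psi(x)=\mathbf L(x)\Psi(x),
\end{equation}
where $\mathbf L$ is a $d\times d$ matrix of polynomials, $d\geq2$, and $\Psi$ is invertible. Berg\`ere, Borot and Eynard \cite{BBE} attach to it the kernel
\[
\mathbf K(x_1,x_2)=\frac{\Psi^{-1}(x_1)\Psi(x_2)}{x_1-x_2},
\]
correlators $\mathcal W_n$ given by determinantal formulae in $\mathbf K$, and a Tau function. They show that the correlators obey loop equations, as those of a matrix integral do. They also ask for a proof that (bi)orthogonal polynomials are asymptotic to Baker--Akhiezer functions, in particular to those of the $(p,q)$ models.

Both points lead to one question: which systems \eqref{sys}, and which of their solutions, are limits of matrix integrals? We show that all systems in standard form are. This class contains the generic system of each size and degree, and the Lax matrices of all $(p,q)$ models.

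\subsection{Outline}

Section~\ref{S2} introduces the objects and states the main result, Theorem~\ref{main}.

In Section~\ref{S3} we construct the matrix model, by running the steepest descent method backwards. Starting from the Stokes data of \eqref{sys}, we build a spectral curve on which all the required inequalities hold, and then read off the potential and the contour. The curve is allowed to have large genus, and this is what makes room for arbitrary Stokes data.

Section~\ref{S4} contains the large $N$ analysis. Section~\ref{S5} applies the theorem to the $q$-th reductions of KP and to Painlev\'e equations.

\subsection{Comments}

The link between matrix models and the string equation $[\mathsf P,\mathsf Q]=1$ was proposed by Douglas \cite{Do}. Critical two-matrix potentials for all $(p,q)$ were found, at a formal level, in \cite{DKK}. For $2\times2$ systems, double scaling limits were proved for Painlev\'e I \cite{FIK,DK}, for higher members of its hierarchy \cite{CV,CIK}, and for Painlev\'e II \cite{BI}. Some solutions of the Painlev\'e I hierarchy are also limits of the Kontsevich integral \cite{BC}. For two matrices, the closest works are \cite{DG} and the recent treatment of the Ising point $(4,3)$ of the quartic model by Duits, Hayford and Lee \cite{DHL,Ha}.

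In these results the limit is a special solution, or belongs to a special family such as the tronqu\'ee solutions. This agrees with the view, going back to \cite{Da}, that matrix integrals select particular non-perturbative solutions of the string equation. Theorem~\ref{main} shows that no selection remains once all polynomial potentials and all contours are allowed.

We borrow several tools:
\begin{itemize}
\item the differential system and Riemann--Hilbert problem of biorthogonal polynomials \cite{BEH,KM}, and the identification of their partition function with a Tau function \cite{BM};
\item the description of Stokes data by filtrations, due to Deligne and Malgrange, and the weaves of Casals and Zaslow \cite{CZ};
\item the Deift--Zhou method \cite{DKMVZ}, in a $\bar\partial$ form related to \cite{MM}.
\end{itemize}

The result has limits. The contours carry complex weights, so we make no claim about positive Hermitian ensembles. The first potential has large degree and is not explicit. We do not decide which limit a model given in advance has, and we do not treat systems with finite poles or outside Definition~\ref{std}.

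\section{Differential systems and matrix integrals}\label{S2}

\subsection{Systems in standard form}

Fix positive integers $q_1,\dots,q_s$ with sum $d$. Let $\mathcal D$ be the disjoint union of $s$ complex lines, with coordinate $\zeta$ and origins $o_a$. We map the $a$-th line to the plane by $x=\zeta^{q_a}$, and count degrees in $x$, so that $\deg\zeta=1/q_a$. For $\zeta$ on this line, let $\mathbf v(\zeta)\in\bigoplus_a\C^{q_a}$ be the column with $a$-th block $(1,\zeta,\dots,\zeta^{q_a-1})$ and other blocks zero.

\begin{definition}\label{std}
The system \eqref{sys} is in \emph{standard form} if it has a formal fundamental matrix at infinity with columns
\[
\widehat G(x)\,\mathbf v(\zeta)\,\zeta^{\sigma_a}e^{-\theta(\zeta)},\qquad \widehat G\in GL_d(\C[[x^{-1}]]).
\]
Here $\zeta$ runs over the preimages of $x$, $\sigma_a\in\C$, and $\theta$ is on each line a polynomial without constant term.
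\end{definition}

This holds, with all $q_a=1$, whenever the leading coefficient of $\mathbf L$ has distinct eigenvalues. After a constant gauge transformation, $\widehat G(\infty)=\mathbf 1$. Since $\det\Psi$ is the exponential of a polynomial,
\begin{equation}\label{fuchs}
\sum_a\Big(\sigma_a+\frac{q_a-1}2\Big)=0.
\end{equation}
We put $\nu=\max(1,\deg\theta)$, and write $\theta_{\rm top}$ for the part of $\theta$ of degree $\nu$.

Let $E$ be the space of row vectors of length $d$. Near each direction, a formal fundamental matrix is the asymptotic expansion of a true one \cite{Wa}. So finitely many sectors $U_\alpha$ cover all directions, and in each of them
\begin{equation}\label{sector}
\Psi(x)=G_\alpha(x)\sum_{\zeta\mapsto x}\mathbf v(\zeta)\,\zeta^{\sigma_a}e^{-\theta(\zeta)}\,e_\alpha(\zeta),\qquad G_\alpha\sim\widehat G,
\end{equation}
where the $e_\alpha(\zeta)$ form a constant basis of $E$. On an overlap, $e_{\alpha'}(\zeta)-e_\alpha(\zeta)$ is a combination of those $e_\alpha(\zeta')$ for which $\re(\theta(\zeta)-\theta(\zeta'))\to+\infty$. These bases are the Stokes data.

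The space $T$ of \emph{times} consists of the functions $t$, polynomial without constant term on each line, such that $\deg t<\nu$ and each difference $t(\zeta)-t(\zeta')$ between two sheets is zero or has lower degree than $\theta(\zeta)-\theta(\zeta')$.

The isomonodromic deformation $\Psi(x,t)$ is the entire matrix satisfying \eqref{sector} with $\theta+t$ in place of $\theta$, the same $e_\alpha$ and $\sigma_a$, and $\widehat G(\infty)=\mathbf 1$. These data define a holomorphic family of vector bundles on the sphere, which is trivial at $t=0$. Hence $\Psi(x,t)$ exists and is holomorphic for $t$ outside a proper analytic subset $\Theta$, with locally uniform asymptotics \cite{Ma,Si}.

Let $\omega_\alpha(\zeta)$ be the diagonal entry of $-\Psi^{-1}\dd_x\Psi$ on $e_\alpha(\zeta)$. This is the form $\mathcal W_1\,\dd x$ of \cite{BBE}. Its expansion $\omega$ at infinity does not depend on $\alpha$. The Tau function \cite{JMU,BBE} is defined, up to a constant factor, by
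\begin{equation}\label{tau}
\partial_{\dot t}\ln\mathcal T=-\sum_a\Res_{\zeta=\infty}\dot t\,\omega,\qquad \dot t\in T.
\end{equation}

\subsection{The two-matrix model}

Put $b=d-1$. The second potential will always be $y^d/d$. Let $H$ be the $b$-dimensional space of linear combinations of the rays $e^{2\pi ij/d}\,\mathbb R_+$ whose coefficients sum to zero.

Let $V$ be a polynomial of degree at least $3$ with positive leading coefficient. Let $\ell_k$ be the rays on which its leading term is positive, in counterclockwise order. A \emph{contour} is a family $\gamma_k\in H$ with $\sum_k\gamma_k=0$. It defines the absolutely convergent pairing
\[
\langle F_1,F_2\rangle=\sum_k\int_{\ell_k}\!\dd x\int_{\gamma_k}\!\dd y\;F_1(x)F_2(y)\,e^{-N(V(x)+y^d/d-xy)}.
\]
The partition function is $Z_N=\det\big(\langle x^i,y^j\rangle\big)_{0\le i,j<N}$. By Andr\'eief's formula, it is the usual eigenvalue integral of the two-matrix model. If $Z_N\neq0$, there is a unique monic polynomial $P_N$ of degree $N$ orthogonal to $1,\dots,y^{N-1}$.

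We encode the contour by a linear form $\pi$ on $E$, an identification $\ker\pi\simeq H$, and vectors $e_k\in\pi^{-1}(1)$ with $e_{k-1}-e_k=\gamma_k$. The map
\[
\mathbf A(x):H\to\C^b,\qquad \gamma\mapsto\Big(\int_\gamma y^je^{N(xy-y^d/d)}\dd y\Big)_{0\le j<b}
\]
is the Wronskian matrix of the generalized Airy equation, so it is entire and invertible. For a polynomial $F$, let $C_F(x)\in\C^b$ have entries $\frac1{2\pi i}\langle F(\cdot)/(\cdot-x),y^j\rangle$. Between $\ell_k$ and $\ell_{k+1}$, set
\[
f_F(x)=F(x)e^{-NV(x)}\,e_k+\mathbf A(x)^{-1}C_F(x)\ \in E.
\]
The jumps of the two terms cancel. So $f_F$ is entire, and $\pi(f_F)=Fe^{-NV}$.

Let $\mathcal P_N$ be the space of polynomials of degree $\le N$ orthogonal to $y^j$ for all $j<N-b$. Its dimension is at least $d$. When it equals $d$, the rows $f_F$, for $F$ in a basis of $\mathcal P_N$, form a matrix $\Psi_N$. This is the fundamental matrix of the differential system of the model \cite{BEH,KM}.

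Write $x=\eta^b$. By the saddle point method, near each direction there is a basis $\gamma(\eta)$ of $H$, indexed by the $b$ values of $\eta$ and independent of $N$, such that
\begin{equation}\label{thimble}
\int_{\gamma(\eta)}y^je^{N(xy-y^d/d)}\dd y\sim{\rm const}_N\,\eta^{j-(b-1)/2}e^{Nb\eta^d/d},\qquad x\to\infty.
\end{equation}
We call these cycles \emph{thimbles}. On an overlap, \eqref{thimble} forces each thimble to change only by thimbles with smaller $\re\eta^d$.

\begin{lemma}\label{decay}
Fix $N$. If $F$ is orthogonal to $y^j$ for all $j<n$, the component of $f_F$ on $\gamma(\eta)$ is $O(\eta^{-n-d/2}e^{-Nb\eta^d/d})$ as $x\to\infty$.
\end{lemma}
\textbf{Proof.} Integration by parts in $y$ shows that $\langle x^lF,y^j\rangle=0$ if $lb+j<n$. Expanding the Cauchy kernel, the $j$-th entry of $C_F$ is therefore $O(\eta^{j-n-b})$. This bound holds up to and slightly across the rays, since they can be rotated. It remains to invert the Vandermonde matrix given by \eqref{thimble}. \hfill$\Box$

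\subsection{The main result}

\begin{theorem}\label{main}
Let \eqref{sys} be in standard form, and let $\pi$ be any non-zero column vector, viewed as a linear form on $E$. There exist a polynomial $V$, a contour, constants $c,\delta>0$, a function $\phi_0$ holomorphic near $0$, and polynomials
\[
V_{N,t}=V+O(N^{-\delta}),
\]
affine in $t\in T$ and with the same leading term as $V$, with the following properties. Put $\epsilon=(cN)^{-1/\nu}$, and consider the model with potential $V_{N,t}$ and the fixed contour. Then, as $N\to\infty$, locally uniformly in $x\in\C$ and $t\in T\setminus\Theta$:
\begin{itemize}
\item[(i)] $Z_N\ne0$, $\dim\mathcal P_N=d$, and for a suitable basis $\vec P$ of $\mathcal P_N$,
\[
e^{N\phi_0(\epsilon x)}\Psi_N(\epsilon x)\to\Psi(x,t).
\]
In particular $\big(e^{N(\phi_0-V_{N,t})}\vec P\,\big)(\epsilon x)$ converges to the solution $\Psi(x,t)\pi$.
\item[(ii)] If $s=1$, then $\big(e^{N(\phi_0-V_{N,t})}P_N\big)(\epsilon x)$ converges to a non-zero constant multiple of the first entry of $\Psi(x,t)\pi$.
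\item[(iii)] There are polynomials $Q_N(t)$ of degree at most $2$ such that $e^{-Q_N(t)}Z_N\to\mathcal T(t)$. This convergence is locally uniform on the whole of $T$.
\end{itemize}
\end{theorem}

The kernel does not depend on the basis of $\mathcal P_N$, and the scalar factor cancels in cyclic products of kernels. Hence (i) gives:

\begin{corollary}
Up to conjugation by the scalar $e^{N\phi_0}$, the rescaled kernel $\epsilon\mathbf K_N(\epsilon x_1,\epsilon x_2)$ of the model converges to $\mathbf K(x_1,x_2)$. For $n\ge2$ and distinct points, $\epsilon^n\mathcal W_{n,N}(\epsilon x_1,\dots,\epsilon x_n)\to\mathcal W_n(x_1,\dots,x_n)$. \hfill$\Box$
\end{corollary}

\section{Construction of the spectral curve}\label{S3}

\subsection{Atlases}

Consider a branched cover of degree $\dim E$ of a plane domain, with a continuous real function $u$ on it. A \emph{chart} is an open set over which the cover is trivial, together with a decomposition $E=\bigoplus_zE_z$ into lines indexed by the sheets. Two charts are \emph{compatible} at $x$ if, for every $z$ above $x$,
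\[
E'_z\subset E_z\oplus\bigoplus_{z'\mapsto x,\ u(z')<u(z)}E_{z'}.
\]
At each point this is an equivalence relation. An \emph{atlas} is a finite family of charts which covers the complement of the branch values and is compatible on all overlaps.

Compatibility amounts to finitely many strict inequalities. It is unaffected if we add a function of $x$ to $u$. After shrinking the charts, it persists over compact sets under uniformly small changes of $u$.

A simple ramification point, with $x-\beta=\zeta^2$, is of \emph{Airy type} if the following holds near it.
\begin{itemize}
\item The function $u$ is harmonic, with odd part $\re(c'\zeta^3)+O(\zeta^5)$ and $c'\ne0$.
\item $E$ is the direct sum of a plane and of fixed lines attached to the other sheets.
\item The plane contains three distinct lines, one for each of the three sectors of the $x$-plane in which $\re(c'\zeta^3)\neq0$.
\item The charts are three sectors around the separating rays. Each uses the lines of the two adjacent sectors, a line being carried by the sheet which is lower in its sector.
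\end{itemize}
These are the Stokes data of the Airy equation, which are unique up to isomorphism.

Over a circle, the graph of $u$ is called the \emph{front}. It is \emph{generic} if its strands cross transversally, two at a time, and at distinct angles. Between crossings, an atlas then defines a constant complete flag, by adding up the lines in order of increasing $u$. When the $i$-th and $(i+1)$-th strands cross, the flag changes exactly in dimension $i$.

\begin{lemma}\label{weave}
Let two concentric circles carry covers of degree $b$, with continuous functions, and with atlases on spaces $H$ and $H'$. Then, for a suitable isomorphism $H\simeq H'$, these data extend to the annulus between the circles, with only simple ramification points of Airy type.
\end{lemma}
\textbf{Proof.} By a small perturbation we may assume both fronts generic. Around each circle we read a closed gallery: flags $F_0,\dots,F_n=F_0$, where $F_{j-1}$ and $F_j$ differ exactly in one dimension $i_j$. We use two classical facts \cite{AB}.
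\begin{itemize}
\item If the word $i_1\cdots i_n$ of a gallery is reduced in the symmetric group, its ends are in the corresponding relative position. One basis then splits all the flags of all the reduced galleries with these ends, and there is one such gallery for each reduced word.
\item A non-reduced word can be brought by braid moves to a word with two equal neighbouring letters.
\end{itemize}
So a non-empty closed gallery is not reduced. After braid moves, it contains consecutive flags $F,F',F''$ which differ in the same dimension. If $F=F''$ we delete both steps, and otherwise we delete $F'$. Each gallery is thus reduced to a single flag. We choose the isomorphism so that the two final flags agree.

Draw the two sequences of moves in the annulus, with the radius as time. This gives a graph whose edges carry labels $i$ and whose faces carry flags. Braid moves are vertices of valence $4$ or $6$. Deleting two steps is an edge which turns back. Deleting $F'$ is a trivalent vertex.

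Over each face take sheets $1,\dots,b$, and exchange $i$ and $i+1$ across the edges labelled $i$. This cover is branched exactly at the trivalent vertices. Choose a continuous function with the given boundary values which increases with the sheet number, and whose values on sheets $i$ and $i+1$ agree exactly on the edges labelled $i$. Near a trivalent vertex $\beta$, take it equal to ${\rm const}\pm\re\,c'(x-\beta)^{3/2}$ on the two ramified sheets, and constant on the others.

Near any other point, take as a chart a basis which splits the flags of the adjacent faces. Two such charts are compatible. At a trivalent vertex, the three flags give three distinct lines in a two-dimensional subquotient. Splitting off this subquotient gives charts of Airy type. \hfill$\Box$

\subsection{The disc}\label{disc}

Narrow the overlaps in \eqref{sector} so that they avoid the directions in which the leading term of a non-zero difference $\theta(\zeta)-\theta(\zeta')$ is imaginary. Factor each change of basis into elementary ones,
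\[
e(\zeta)\mapsto e(\zeta)+{\rm const}\cdot e(\zeta'),
\]
and give each factor a subsector of its own. The partial products define new sectors in which \eqref{sector} still holds.

Take a large integer $M\ge2d\nu+2$, and put $\varphi=x^M(a+\zeta)$ on the $a$-th line. The difference of $\varphi$ between any two sheets has a non-zero term of lowest order, of degree between $M$ and $M+1$. For $M$ large, the argument of this term turns by more than $2\pi$ within each subsector. So we can narrow each overlap to a sector, called a \emph{wall}, on which
\begin{equation}\label{wall}
\re\big(\varphi(\zeta)-\varphi(\zeta')\big)\ge c'|x|^{M+1},\qquad |x|\le2\varrho,
\end{equation}
for some $c',\varrho>0$. Here $(\zeta,\zeta')$ is the pair coupled by the wall. The corresponding difference of $\re\theta_{\rm top}$ is non-negative on the wall. Thus our sectors form an atlas on the punctured disc for
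\[
u=\re(\theta_{\rm top}+\varphi).
\]
We add to $\varphi$ a small generic polynomial multiple of $x^{M+2}$. This preserves \eqref{wall} and, by transversality, makes the front on $|x|=\varrho$ generic.

From now on $k_0=d(M+2)$. The rest of this section proves the following.

\begin{proposition}\label{curve}
There exist a compact connected Riemann surface $\Sigma$, a map $x$ of degree $d$, an abelian integral $\phi$ with single-valued real part $u$ and poles only over $x=\infty$, an atlas for $u$, and an identification $\ker\pi\simeq H$, such that:
\begin{itemize}
\item[(S1)] Near $x=0$, $\Sigma$ is $\mathcal D$ and the atlas is the one above. Up to an imaginary constant on each line, $\phi=\phi_0(x)+c\,\theta_{\rm top}+\tilde\varphi$, where $c>0$, and $\tilde\varphi=O(x^M)$ satisfies \eqref{wall} near $0$.
\item[(S2)] The other finite ramification points are simple and of Airy type, with distinct branch values.
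\item[(S3)] Over $\infty$ there are two points. At $\infty_+$, $x$ is unramified and $\phi=V(x)-\ln x+O(1/x)$ for a polynomial $V$. At $\infty_-$, $x=\eta^b$ and $\phi=\frac bd\eta^d+\ln\eta+O(1)$. The charts near infinity are sectors. Their lines are spanned by the thimbles, and by the vectors $e_k$ of a contour for $V$.
\item[(S4)] For the same curve $\Sigma$, the degree of $V$ can be taken arbitrarily large.
\end{itemize}
\end{proposition}

\subsection{The physical sheet}

Take a point of the circle $|x|=\varrho$ and a chart at this point. Consider the lowest value of $u$ among the sheets whose line is not killed by $\pi$. We may correct each higher line by a line at this level, so that $\pi$ kills it. The new chart is compatible with the old one near the point. As the front is generic, there are two cases.
\begin{itemize}
\item One line is not killed. We call its sheet \emph{physical}, and its generator in $\pi^{-1}(1)$ the \emph{physical vector}.
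\item Two lines are not killed. They are spanned by $e^\pm\in\pi^{-1}(1)$, on sheets $z^\pm$ which cross at the point. We speak of a \emph{cut point} and a \emph{lens chart}.
\end{itemize}
On the side of a cut point where
\begin{equation}\label{lens}
u(z^\pm)<u(z^\mp),
\end{equation}
the lens chart is compatible with a chart of the first kind. In that chart $z^\pm$ is physical with vector $e^\pm$, and $z^\mp$ carries the line of $e^+-e^-$.

Cover the circle by finitely many such charts. Remove the physical sheet, and join the two upper half-strands at each cut point. This gives a cover of the circle of degree $b$, with a continuous function and an atlas on $\ker\pi$. On an overlap, the two physical vectors differ by an element of $\ker\pi$ spanned by lines lower than the physical one.

We now make each cut end. Near a cut point, choose a holomorphic coordinate $\xi$, centred there, with $u(z^-)-u(z^+)=2\im\xi$. Label the sheets so that the positive axis leaves the disc. Continue the sheets $z^\pm$ along the short arc $\Gamma=[0,\xi_1]$, and join them by a simple branch point at $\xi_1$.

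Choose a smooth function $h$ near $\Gamma$, odd in $\im\xi$ and with positive normal derivative on $[0,\xi_1)$. We take $h=\im\xi$ near $0$, and $h=-\im(\xi_1-\xi)^{3/2}$ near $\xi_1$. Put
\[
v(z^\pm)=\tfrac12\big(u(z^+)+u(z^-)\big)\mp h.
\]
Put $v=u$ on the other sheets near $\Gamma$, and on all sheets near the disc. Then \eqref{lens} holds for $v$ on the two sides of $\Gamma$. Since $h$ is odd, $\Delta v=O({\rm dist}(x,\Gamma))$.

Outside the disc and the arcs, we keep the physical sheet separate from the other $b$ sheets. If the arcs are short, $v$ extends continuously to these $b$ sheets over a thin collar containing the arcs, and the atlas on $\ker\pi$ remains valid. Outside a large circle we take the cover $x=\eta^b$, with $v=\re\eta^d$ and the atlas of thimbles on $H$. Lemma~\ref{weave} joins the two pieces and identifies $\ker\pi$ with $H$.

Adding the physical sheet and the points $\infty_\pm$, we obtain a compact surface $S$ of degree $d$ over the sphere. After a uniformly small change, $v$ is smooth. It is harmonic over a neighbourhood of the disc, near all ramification points, and for large $x$. On the physical sheet it is defined only near the disc and the arcs.

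\subsection{Making the phase harmonic}

Let $\Lambda$ be the $w$-neighbourhood of the arcs, for a small $w>0$. Let $S^\circ$ consist of the non-physical sheets, together with the physical sheet over $\Lambda$ and over small fixed neighbourhoods of the disc and of the ends of the arcs. The lens charts overlap their neighbours along the edges of $\Lambda$, and along two sectors near the end of each arc.

All inequalities required so far have a margin independent of $w$, except \eqref{lens}, whose margin is of order $w$. Near the $o_a$ and the simple ramification points, the margins carry a factor $|x|^{M+1}$ or $|\zeta|^3$. So the inequalities survive any change of $v$ which is $o(w)$, is harmonic near these points, and vanishes there to order $k_0$.

Let $A$ be a large closed disc, from which we remove $\Lambda$, the fixed neighbourhoods above, and small discs around the other branch values. Put
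\[
\lambda(x)=C\int_A\ln|x-x'|\,\dd^2x'.
\]
For $C$ large, we have on $S^\circ$
\[
\tfrac1{2\pi}\Delta(v+\lambda\circ x)=\mu_0+\mu_1.
\]
Here $\mu_0$ lives on the non-physical sheets over $A$, and has bounded density at least $1$. The measure $\mu_1$ has density $O(w)$ on a strip of width $w$, so its potential is $O(w^2)$.

Let $G(z,z')$ be the Green function of the component of $S$ containing $\infty_-$, with $\Delta_zG=2\pi(\delta_{z'}-\delta_{\infty_-})$. We normalize it to vanish when $z$ is a fixed unramified point over $0<|x|<\varrho$. If $S$ has another component, that component is the physical sheet, and we set $G=0$ on it. We shall take
\begin{equation}\label{newu}
u=v+\lambda\circ x+\int G(\cdot,z')\,\dd(\mu-\mu_0-\mu_1)(z'),
\end{equation}
with $\mu$ a positive measure carried by segments.

Tile $A$ by squares of side $1/n$, discarding those not contained in $A$. On each non-physical sheet over each square, move the mass of $\mu_0$ to a segment of length $1/2n$ inside the square, with the semicircle law. Use disjoint segments for different sheets. The potential of the resulting measure minus $\mu_0$ tends to $0$ uniformly as $n\to\infty$. (Near $\infty_-$ this holds up to a small multiple of $\ln|x|$, which plays no role.)

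It remains to cancel the jets of order $k_0$ of the integral in \eqref{newu} at the $o_a$ and the ramification points. As functions of $z'$, the jets of $G$ are harmonic with distinct singularities. They are therefore linearly independent on any open set. So there are finitely many smooth densities $\beta_j$, supported in a fixed small disc over $A$, whose potentials have arbitrary jets.

We discretize $\mu_0+\sum c_j\beta_j$ instead of $\mu_0$. Discretization is linear and converges, so the jets are cancelled by some $c_j=O(w^2)+o_n(1)$. The resulting measure $\mu$ is positive. We fix $w$ small, and then $n$ large. All the inequalities now hold for $u$, and $u$ is harmonic on $S^\circ$ away from the segments and $\infty_-$.

Slit the sheet of each segment along it, slit the physical sheet along its projection, and glue crosswise. This gives a connected surface $\Sigma$. Use the affine coordinate $\xi$ in which a segment of mass $m_j$ is $[-1,1]$. Then $u$ continues harmonically through the slit to the physical sheet, and
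\[
u(\text{non-physical})-u(\text{physical})=-4m_j\re\int_1^\xi\sqrt{\xi'^2-1}\,\dd\xi'.
\]
This is positive on both sides of the open segment, which is \eqref{lens}. It is negative on the real axis beyond the two ends, where it vanishes with exponent $3/2$. For $n$ large, each segment lies in one chart of the atlas on $H$.

\subsection{The contour and the potential}

Let $\mathcal K_0\subset\Sigma$ be a slightly smaller closed version of $S^\circ$, together with thin closed neighbourhoods of the segments on the physical sheet. Its complement is the physical sheet minus finitely many disjoint Jordan domains. Thus it is connected and contains $\infty_+$.

Choose a meromorphic function $X$ on $\Sigma$ with a pole only at $\infty_+$, vanishing to order $k_0$ at the $o_a$, at the simple ramification points and at $\infty_-$. We may assume that $X=z^l$ near $\infty_+$, where $z/x$ has a positive limit. Fix a circle $|z|=R_1$ in this neighbourhood, enclosing $\mathcal K_0$.

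\medskip\noindent\emph{Tails.} On the physical sheet we draw disjoint arcs, called tails, which avoid the other branch values and end on this circle. They start:
\begin{itemize}
\item from each overlap on $|x|=\varrho$ where the physical vector changes;
\item from the end of each arc $\Gamma$, in the direction which prolongs it;
\item from both ends of each segment, in the directions which prolong it. These two tails run side by side, so that the strip between them contains nothing else.
\end{itemize}
If there are $L$ tails, we may assume that they end at $z=R_1e^{2\pi ik/L}$. We prolong them radially in $z$ to infinity.

The regions between the tails issued from the disc and the arcs already have a physical vector. For a segment lying in a region with vector $e^-$, let $\gamma\in H$ span the line of its non-physical sheet. We give the vector $e^+=e^-+\gamma$ to the strip between its two tails. Around the segment we use the lens chart with lines $e^\pm$, the other lines being unchanged.

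Everywhere else outside the disc, a chart consists of a physical vector and a chart on $H$. Two such charts with the same physical vector are compatible, whatever the value of $u$ on the physical sheet. So only one condition remains:
\begin{equation}\label{tail}
\begin{array}{c}\text{along each tail, the jump of the physical vector}\\ \text{is spanned by lines lower than the physical one.}\end{array}
\end{equation}
This holds on the part of each tail lying in $\mathcal K_0$. It also holds wherever the physical sheet is the highest one. Let $\mathcal K$ be the union of $\mathcal K_0$ and of the tails up to $|z|=R_1$. We extend $u$ continuously to $\mathcal K$, letting it rise above all other sheets so quickly that \eqref{tail} holds throughout. The complement of $\mathcal K$ is still connected.

\medskip\noindent\emph{Approximation.} On the affine curve $\Sigma\setminus\{\infty_+\}$, every cohomology class is represented by an algebraic $1$-form. Its first cohomology surjects onto that of $\mathcal K_0$, because the complement has no compact component. So there is an abelian integral $\phi_1$ with imaginary periods and poles only at $\infty_\pm$, such that $u-\re\phi_1$ is the real part of a function holomorphic near $\mathcal K_0$. Extend this function continuously to $\mathcal K$, with real part $u-\re\phi_1$.

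Bishop's theorem \cite{Bi} says that on an open Riemann surface, if a compact set has no relatively compact complementary component, then every function continuous on it and holomorphic inside is a uniform limit of global holomorphic functions. On an affine curve these may be taken algebraic, and finitely many jets at interior points may be preserved.

We thus obtain an abelian integral $\phi_2$ whose real part is as close as we wish to $u$ on $\mathcal K$. It has the same jets of order $k_0$ as $u$ at the $o_a$, at all simple ramification points and at $\infty_-$. All our inequalities persist. By continuity, the physical sheet is still the highest on the tails for $R_1\le|z|\le R_3$, for some $R_3>R_1$.

Take $R_1<R_2<R_3$ and a large multiple $n'$ of $L$. Put
\[
\phi=\phi_2+(X/R_2^{\,l})^{n'}.
\]
By the maximum principle, the new term is exponentially small on $\mathcal K$. It is positive on the radial parts of the tails, and dominates all other terms on them for $|z|\ge R_3$. So \eqref{tail} holds along the entire tails. Thickening them gives an atlas, in which the ends of the arcs and of the segments are of Airy type.

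At $\infty_-$ we have $\phi=\eta^d+m\ln\eta+O(1)$, with $m>0$ because $C$ is large. Dividing $\phi$ by $m$ and rescaling $x$ by a positive factor gives the form in (S3). The logarithmic term at $\infty_+$ follows from the residue theorem.

The polynomial $V$ has degree $ln'$ and positive leading coefficient. The tails are asymptotic in direction to some of the rays $\ell_k$, so the physical vectors near infinity define a contour. Finally (S1) holds, with $\re\phi_0$ the rescaled $\lambda$. Proposition~\ref{curve} is proved. \hfill$\Box$

\section{Large $N$ asymptotics}\label{S4}

We call \emph{special} the points $o_a$, the simple ramification points and $\infty_-$. Estimates are locally uniform in $t\in T\setminus\Theta$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for all $k$.

\subsection{The line bundle and the couplings}

On overlaps, projection along the lower lines identifies $E'_z$ with $E_z$. This defines a flat line bundle $\mathcal G$ away from the special points. Near $\infty_+$ it is trivialized by $\pi$.

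For a character $\chi$ of the fundamental group of $\Sigma$, let $\mathcal L$ be the holomorphic extension of $\mathcal G\otimes\chi^{-1}$ whose local generators are flat sections multiplied by
\[
\zeta^{\sigma_a}\ \text{at }o_a,\qquad \zeta^{-1/2}\ \text{at a simple ramification point},\qquad \eta^{(b-1)/2}\ \text{at }\infty_-.
\]
The first two exponents match the holonomy, by \eqref{sector} and by the Airy case. By \eqref{fuchs} and Riemann--Hurwitz, the sum of all the exponents, in local coordinates, is $-(\mathfrak g-1+d)$, where $\mathfrak g$ is the genus of $\Sigma$. This is an integer, so the last exponent matches too. It follows that $\deg\mathcal L=\mathfrak g-1+d$.

As $\chi$ varies, $\mathcal L$ runs over all line bundles of this degree. We fix $\chi$ so that the two bundles
\begin{equation}\label{generic}
\mathcal L(-\infty_+-b\infty_-),\qquad \mathcal L(-o_1-b\infty_-),
\end{equation}
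which have degree $\mathfrak g-1$, have no sections. Then $x_*\mathcal L$ is trivial. Let $\mathbf g$ be a column formed by a basis of sections of $\mathcal L$. Near $x=0$, in the frames $e_\alpha$,
\[
\mathbf g(\zeta)=A_0(x)\,\mathbf v(\zeta)\,\zeta^{\sigma_a},
\]
with $A_0$ holomorphic and invertible. Likewise, near infinity $\mathbf g$ differs by an invertible holomorphic matrix from the basis formed by $1$ at $\infty_+$ and by $\eta^{(b-1)/2-j}$, $0\le j<b$, at $\infty_-$.

There is a finite-dimensional space $\mathcal F$ of abelian integrals, with a pole only at $\infty_+$, on which the periods and the jets of order $k_0$ at the special points are free linear coordinates. By (S4), we may assume that these poles have order less than $\deg V$.

Put $\epsilon=(cN)^{-1/\nu}$, $\hat x=x/\epsilon$ and $\hat\zeta=\zeta\epsilon^{-1/q_a}$. We define $N\phi_N=N\phi+\varphi_N$, where $\varphi_N\in\mathcal F$ is chosen as follows.
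\begin{itemize}
\item Its periods are bounded, and such that $e^{-N\phi_N}$ has multiplier $\chi$.
\item Its jet at $o_a$ is $(\theta-\theta_{\rm top}+t)(\hat\zeta)+\frac{\sigma_a}{q_a}\ln\epsilon$, plus a bounded imaginary constant. This constant cancels, modulo $2\pi i$, $N$ times the constant in (S1).
\item Its jets at the other special points vanish.
\end{itemize}
Then $\varphi_N$ is affine in $t$, and is $O(N^{1-\delta})$ for some $\delta>0$. We define $V_{N,t}$ by $\phi_N=V_{N,t}(x)-\ln x+O(1/x)$ at $\infty_+$. Near $o_a$,
\begin{equation}\label{local}
\zeta^{\sigma_a}e^{-N\phi_N}=e^{-N\phi_0(x)}\,\hat\zeta^{\sigma_a}e^{-(\theta+t)(\hat\zeta)}\exp\big(-N\tilde\varphi+O(N^{1-\delta}|x|^{M+2})\big).
\end{equation}

\subsection{Parametrices}

The entries of $\mathbf g\,e^{-N\phi_N}$ are sections of $\mathcal G$. In a chart $\alpha$ we lift them to the lines $E_z$ and sum over the sheets:
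\[
\Psi_\alpha(x)=\sum_{z\mapsto x}\big[\mathbf g(z)e^{-N\phi_N(z)}\big]_\alpha .
\]
This is an invertible holomorphic matrix with rows in $E$. On an overlap, $\Psi_{\alpha'}\Psi_\alpha^{-1}-\mathbf 1$ is a sum of terms $e^{-N(\phi_N(z)-\phi_N(z'))}$ with $u(z)>u(z')$. Their coefficients grow at most like powers near the branch values and infinity.

These terms are exponentially small on compact sets away from the branch values. Near infinity they are $O(\exp(-c'N|x|^{d/b}))$. On a wall near $0$, by \eqref{wall} and \eqref{local}, they are bounded by powers of $N$ times $\exp(-c'|\hat x|^{1/d})$ once $|\hat x|$ is large.

Around each simple branch value we use the standard Airy parametrix \cite{DKMVZ} for the two ramified sheets, and keep the other terms of $\Psi_\alpha$. It is holomorphic and invertible in a fixed disc. It matches $\Psi_\alpha$ up to a left factor $\mathbf 1+O(1/N)$ on an annulus.

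Near $0$, let $J$ be the diagonal matrix with entries $j/q_a$, $0\le j<q_a$, so that $\mathbf v(\zeta)=\epsilon^J\mathbf v(\hat\zeta)$. We use
\[
\Psi_0(x)=e^{-N\phi_0(x)}A_0(x)\,\epsilon^J\,\Psi(\hat x,t),\qquad |x|<2r,\quad r=\epsilon^{1/2d}.
\]
Conjugation by $\epsilon^J$ costs at most a factor $\epsilon^{-1+1/d}$, and $G_\alpha=\mathbf 1+O(\epsilon/x)$. Conjugation by the matrix with columns $\mathbf v(\zeta)$ costs at most $|x|^{-1}$. So \eqref{sector} and \eqref{local} give, for $r\le|x|\le2r$,
\[
\Psi_0\Psi_\alpha^{-1}=\mathbf 1+O(\epsilon^{1/d}/r)+O(Nr^{M-1})=\mathbf 1+O(r).
\]

Glue all these matrices by a partition of unity into a smooth invertible matrix $\widetilde\Psi$, equal to $\Psi_0$ for $|x|\le r$. Put $B=\bar\partial\widetilde\Psi\,\widetilde\Psi^{-1}$. Then $B$ is $O(1)$ on $r\le|x|\le2r$, and $O(1/N)$ on the annuli around the simple branch values. Elsewhere it is negligible, and it decreases rapidly at infinity.

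The operator taking $R$ to the Cauchy transform of $RB$ therefore has norm $O(r)$ on bounded functions. So there is a solution of
\[
\bar\partial R=-RB,\qquad R=\mathbf 1+O(r),\qquad R=\mathbf 1+O(1/x)\ \text{ at infinity},
\]
with an asymptotic expansion in $1/x$. The matrix $Y=R\widetilde\Psi$ is entire and invertible.

\subsection{The biorthogonal polynomials}

Let $F\in\mathcal P_N$. Lemma~\ref{decay} with $n=N-b$, together with (S3) and the form of $\mathbf g$ at infinity, gives $f_FY^{-1}=o(x)$. This entire function is therefore a constant row. The resulting map $\mathcal P_N\to\C^d$ is injective, so $\dim\mathcal P_N=d$. Thus $Y=\Psi_N$ for some basis of $\mathcal P_N$.

If $\deg F<N$ and $F$ is orthogonal to $1,\dots,y^{N-1}$, the same bound gains a factor $1/x$. Then $f_FY^{-1}=o(1)$, so $F=0$. Hence $Z_N\neq0$.

For $|x|<r$ the matrix $R$ is holomorphic. By Cauchy's estimate, $R(x)A_0(x)=R(0)A_0(0)(\mathbf 1+O(x))$ for $|x|\le r/2$. With $C_N=R(0)A_0(0)\epsilon^J$, we get there
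\begin{equation}\label{conv}
e^{N\phi_0(x)}C_N^{-1}Y(x)=\big(\mathbf 1+O(\epsilon^{1/d}|\hat x|)\big)\Psi(\hat x,t).
\end{equation}
This proves (i).

Now write $f_{P_N}=\mathbf c\,Y$. By Lemma~\ref{decay} with $n=N$, the section $\mathbf c\,\mathbf g$ of $\mathcal L$ vanishes to order $b$ at $\infty_-$. Its value at $\infty_+$ is fixed, since $P_N$ is monic. By \eqref{generic}, $\mathbf c$ does not depend on $N$ or $t$, and $\mathbf c\,\mathbf g$ does not vanish at $o_1$. So the first entry of $\mathbf cA_0(0)$ is non-zero. If $s=1$, then $\mathbf cC_N$ tends to a non-zero multiple of $(1,0,\dots,0)$, and (ii) follows from \eqref{conv}.

\subsection{The partition function}

Define $\omega_{N,\alpha}(z)$ as the diagonal entry of $-Y^{-1}\dd Y$ on the line $E_z$ of the chart $\alpha$. Glue these forms by a partition of unity into a form $\omega_N$ on $\Sigma$. The following identity is a form of the result of \cite{BM}. We prove it in the Appendix.

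\begin{lemma}\label{trace}
At $\infty_+$ we have $\omega_N=N\dd V_{N,t}+O(\dd x/x)$. For a variation $\dot V$ of the potential, the variation of $\ln Z_N$ is $-\Res_{\infty_+}N\dot V\omega_N$.
\end{lemma}

Fix $\dot t\in T$, and let $\dot\varphi=\partial_{\dot t}\varphi_N$. This is a single-valued function of size $O(N)$, with a pole only at $\infty_+$. Its polynomial part there is $N\dot V$. Its jet at $o_a$ is $\dot t(\hat\zeta)$, and it vanishes to order $k_0\ge16$ at the other special points.

We apply Stokes' theorem to $\dot\varphi\,\omega_N$, after removing the following sets:
\begin{itemize}
\item small neighbourhoods of $\infty_\pm$;
\item the discs $|\zeta|\le N^{-1/4}$ around the simple ramification points;
\item the sheets over $|\hat x|\le\rho$, where $\rho=\epsilon^{-1/(d(\nu+3))}$.
\end{itemize}
On the remaining surface, the differences $\omega_{N,\alpha}-\omega_{N,\alpha'}$ contain the exponentially small factors estimated above. So the surface integral is negligible.

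There is no residue at $\infty_-$, where $\omega_N=O(\eta^{d-1}\dd\eta)$. On the circles around the simple ramification points, $\omega_N=O(N^2)\,\dd\zeta$ and $\dot\varphi=O(N^{-3})$, so they contribute $o(1)$.

On $|\hat x|=\rho$, equation \eqref{conv} and Cauchy's estimate give
\[
\omega_{N,\alpha}=N\dd\phi_0+\omega_\alpha(\hat\zeta)+O(\epsilon^{1/d}\rho)\,\dd\hat x.
\]
The form $\dot\varphi\,\dd\phi_0$ is holomorphic and integrates to zero. The error term contributes $O(\epsilon^{1/d}\rho^{\nu+2})=o(1)$. In the middle term we may replace $\dot\varphi$ by $\dot t(\hat\zeta)$, and $\omega_\alpha$ by its expansion, up to $o(1)$. By \eqref{tau}, we conclude that
\[
-\Res_{\infty_+}\dot\varphi\,\omega_N=\partial_{\dot t}\ln\mathcal T+o(1).
\]
Since $\dot\varphi-N\dot V=O(1/x)$, Lemma~\ref{trace} now gives
\[
\partial_{\dot t}\ln Z_N=\partial_{\dot t}\ln\mathcal T+\Res_{\infty_+}(\dot\varphi-N\dot V)\,N\dd V_{N,t}+o(1).
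\]
The middle term is a $1$-form on $T$ with affine coefficients. Its exterior derivative, evaluated on two variations, is $\pm\Res_{\infty_+}\dot\varphi_1\,\dd\dot\varphi_2$. This vanishes because $\infty_+$ is the only pole. So the form is $\dd Q_N$, with $Q_N$ of degree at most $2$.

Choosing the constant term of $Q_N$ suitably, we get (iii) on the connected set $T\setminus\Theta$. The functions $e^{-Q_N}Z_N$ are entire in $t$, so the maximum principle extends the convergence across $\Theta$. This completes the proof of Theorem~\ref{main}. \hfill$\Box$

\section{Application to the $q$-th reductions of KP}\label{S5}

\subsection{All solutions of the string equation}

Let $p,q\ge2$ be coprime. Consider differential operators in a variable $t_1$,
\[
\mathsf P=\partial^p+\cdots,\qquad \mathsf Q=\partial^q-q\,\mathsf u\,\partial^{q-2}+\cdots,\qquad [\mathsf P,\mathsf Q]=1,
\]
with coefficients holomorphic near $t_1=0$. The associated linear system is
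\begin{equation}\label{lin}
x\psi=\mathsf Q\psi,\qquad -\partial_x\psi=\mathsf P\psi.
\end{equation}

\begin{corollary}\label{pq}
For every such pair $(\mathsf P,\mathsf Q)$, and every non-zero solution $\psi$ of \eqref{lin}, there is a two-matrix model with second potential $y^q/q$, a fixed contour, and first potential $V_{N,t_1}\to V$, with the following properties. For $\epsilon$ proportional to $N^{-q/(p+q)}$, and suitable constants $c''\neq0$ and $c_N$,
\[
\big(e^{N(\phi_0-V_{N,t_1})}P_N\big)(\epsilon x)\to c''\psi(x,t_1),\qquad \partial_{t_1}^2\ln Z_N-c_N\to-\mathsf u(t_1).
\]
On its spectral curve, $y=\dd\phi/\dd x$ satisfies $y-\phi_0'(x)\sim{\rm const}\cdot x^{p/q}$ at $x=0$.
\end{corollary}
\textbf{Proof.} By the folding procedure of \cite{BBE}, the column $(\partial^j\psi)_{0\le j<q}$ satisfies a polynomial system \eqref{sys} of size $q$, of which $t_1$ is an isomonodromic time. We check that this system is in standard form, with $s=1$.

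Let $\psi_0=e^{t_1\zeta}(1+O(1/\zeta))$ be a formal solution of $\mathsf Q\psi_0=x\psi_0$, where $x=\zeta^q$. By the string equation, $(\mathsf P+\partial_x)\psi_0$ is another one. So it equals $\kappa(\zeta)\psi_0$, for a series $\kappa=\zeta^p+\cdots$ independent of $t_1$. Then $\psi_0\exp(-\int\kappa\,\dd x)$ solves \eqref{lin}. Its $j$-th derivative in $t_1$ has the form
\[
\zeta^{\sigma}e^{-\theta(\zeta)+t_1\zeta}\big(\zeta^j+O(\zeta^{j-1})\big),\qquad \theta=\frac q{p+q}\,\zeta^{p+q}+\cdots .
\]
This is the standard form, with $\widehat G(\infty)$ lower unitriangular. Normalizing $\widehat G(\infty)$ does not change the first row.

Here $\nu=(p+q)/q$. As $p$ and $q$ are coprime, $T$ contains all polynomials in $\zeta$ of degree less than $p+q$ without constant term. We apply Theorem~\ref{main} with $t=-t_1\zeta$, choosing $\pi$ so that $\psi$ is the first entry of $\Psi\pi$. The second limit follows from (iii) and the classical identity $\partial_{t_1}^2\ln\mathcal T=-\mathsf u$, see \cite{DGZ}, the sign being fixed by \eqref{tau}. The last assertion is (S1). \hfill$\Box$

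\subsection{Examples}

For $d=2$ the integral over $y$ is Gaussian. Then $Z_N$ is, up to a constant, the partition function of the one-matrix model with potential $V-x^2/2$, and $P_N$ is an ordinary orthogonal polynomial.

\medskip\noindent\emph{Pure gravity.} For $(p,q)=(3,2)$, every solution of Painlev\'e I is the limiting specific heat of a one-matrix model with polynomial potential and fixed contour. This includes the generic solutions, which have poles in all sectors and no genus expansion. The same holds for every solution of the Painlev\'e I hierarchy.

\medskip\noindent\emph{Painlev\'e II.} The Lax matrix of \cite{JM} is quadratic in $x$, with leading coefficient ${\rm diag}(1,-1)$. So it is in standard form, with $\nu=3$. Hence its Tau function, for any Stokes data and any value of the parameter, is a limit of one-matrix partition functions.

\medskip\noindent\emph{Ising and Potts models.} For $(p,q)=(4,3)$ and $(6,5)$, every solution of the string equation is a limit of two-matrix integrals, with second potential $y^3/3$ and $y^5/5$ respectively.

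\appendix
\section{Proof of Lemma~\ref{trace}}

Write $V$ for $V_{N,t}$. Let $\Pi$ be the projection onto polynomials of degree $<N$, along those orthogonal to $1,\dots,y^{N-1}$. Differentiating the determinant shows that the variation of $\ln Z_N$ is $-N\,{\rm tr}(\Pi\dot V)$.

Write $Y\pi=\vec Pe^{-NV}$. Let $\vec Q=O(x^{-N})$ be the expansion in $1/x$ of the row $e^{-NV}e_kY^{-1}$. Then $\vec Q\vec P=1$ and
\[
\omega_N=N\dd V-\vec Q\,\dd\vec P,
\]
which gives the first assertion.

Denote by $(\cdot)_+$ the polynomial part. If $F\in\ker\Pi$, Lemma~\ref{decay} shows that the entire function $f_FY^{-1}$ equals $F\vec Q+o(1)$. So it is $(F\vec Q)_+$, and applying $Y\pi$ gives $F=(F\vec Q)_+\vec P$. If $\deg F<N$, then $(F\vec Q)_+=0$. Hence, for every polynomial $F$,
\[
(\Pi F)(x)=F-(F\vec Q)_+\vec P=-\Res_{x'=\infty}F(x')\,\vec Q(x')\,\frac{\vec P(x')-\vec P(x)}{x'-x}\,\dd x'.
\]
Taking the diagonal of this kernel, we find ${\rm tr}(\Pi\dot V)=-\Res_\infty\dot V\,\vec Q\,\dd\vec P=\Res_{\infty_+}\dot V\omega_N$. \hfill$\Box$

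\end{document}
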